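\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conv}[thrm]{Convention}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\QH}{\boldsymbol{G}(\mathbb{H})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ivanov and Petkov that a compact quaternionic contact manifold which is not locally spherical has smaller qc Yamabe constant than the 3-Sasakian sphere, and therefore carries a qc conformal structure of constant qc scalar curvature. Averaging over $Sp(n)Sp(1)$ reduces the question to a Jacobi equation with constant coefficients, and Bessel's inequality gives the sign. All dimensions $4n+3\ge 7$ are covered.
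\end{abstract}

\title[A short proof of the qc Yamabe theorem]{A short proof of the qc Yamabe theorem on non-spherical quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The boundaries at infinity of the real, complex and quaternionic hyperbolic spaces are the flat models of conformal, CR and quaternionic contact (qc) geometry. The last of these was introduced by O.~Biquard \cite{Biq}. In each of the three geometries a metric is given only up to a positive factor, and the Yamabe problem asks for a factor that makes the scalar curvature constant.

On a qc manifold $M$ of dimension $4n+3$ the metric lives on a distribution $H$, which is locally the kernel of an $\mathbb R^3$-valued form $\eta$. The relevant curvature is the scalar curvature $S$ of the Biquard connection. Let $M$ be compact and put $Q=4n+6$, $2^*=2Q/(Q-2)$. The form $f^{2^*-2}\eta$ has constant qc scalar curvature exactly when $f>0$ is a critical point of the \emph{qc Yamabe functional}
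\begin{equation*}
\Upsilon_\eta(f)=\frac{\int_M\big(4\frac{n+2}{n+1}|\nabla f|^2+Sf^2\big)\,Vol_\eta}{\big(\int_Mf^{2^*}\,Vol_\eta\big)^{2/2^*}},
\end{equation*}
in which $\nabla f$ is the horizontal gradient. The infimum $\lambda(M)$ of $\Upsilon_\eta$ over positive smooth functions depends only on the conformal class of $\eta$. It is called the \emph{qc Yamabe constant}.

Write $\Lambda$ for the qc Yamabe constant of the standard 3-Sasakian sphere $S^{4n+3}$; it was determined by S.~Ivanov, I.~Minchev and D.~Vassilev \cite{IMV2}. W.~Wang \cite{Wei} proved that $\lambda(M)\le\Lambda$, and that the qc Yamabe problem is solvable whenever $\lambda(M)<\Lambda$. Our aim is a short proof of the following result of S.~Ivanov and A.~Petkov.

\begin{thrm}[\cite{IP}]\label{main}
Let $M$ be a compact qc manifold of dimension $4n+3$, $n\ge1$, which is not locally qc conformal to the standard 3-Sasakian sphere. Then $\lambda(M)<\Lambda$. Consequently, the qc Yamabe problem has a solution on $M$.
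\end{thrm}

The Riemannian and CR counterparts are due to T.~Aubin \cite{Au} and to D.~Jerison and J.~M.~Lee \cite{JL}. The proof in \cite{IP}, the only one known to us, is modeled on \cite{JL}. It rests on Ch.~Kunkel's parabolic normal coordinates, his conformal normalization and his classification of scalar invariants \cite{Kunk}. It continues with an induction on weights, a recursive computation of the frame and the volume form, and the evaluation of seven curvature integrals over a sphere.

We keep the method of these papers, which is to concentrate an extremal of the flat model at a point $q$ where the qc conformal curvature $W$ is not zero. The steps just listed are replaced by three observations.
\begin{enumerate}[1)]
\item The extremal is invariant under $K=Sp(n)Sp(1)$. Hence the curvature terms that enter linearly need not vanish at $q$; it is enough that their $K$-averages do. Once the Ricci-type terms vanish at $q$, this is arranged by choosing two real numbers.
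\item In the ordinary geodesic coordinates of the Biquard connection, the whole coframe is governed by one Jacobi equation. When the terms of zero average are discarded, this equation has constant coefficients and is solved by a sine and a cosine.
\item The solution shows a loss of volume and a gain in the length of the gradient. Both are sums of squares of entries of the Jacobi operator $W(\cdot,x)x$, and Bessel's inequality bounds the gain in terms of the loss. No curvature integral has to be evaluated.
\end{enumerate}

The outcome, Theorem~\ref{expansion}, is that for each $q\in M$ there are a form $\eta$ in the conformal class and smooth functions $f^\veps\ge0$ with
\begin{equation}\label{result}
\Upsilon_\eta(f^\veps)=\Lambda(1-c\,\veps^4)+O(\veps^5),\qquad\text{where $c>0$ if $W(q)\ne0$.}
\end{equation}
This implies Theorem~\ref{main}. Indeed, by the flatness theorem of Ivanov and Vassilev \cite{IV} there is a point with $W(q)\neq0$, so $\Upsilon_\eta(f^\veps)<\Lambda$ for small $\veps$. Adding a small constant makes $f^\veps$ positive and preserves the strict inequality. Thus $\lambda(M)<\Lambda$, and Wang's theorem applies.

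From qc geometry we use only Wang's theorem and the published facts stated in Section~\ref{s:qc}. No result of \cite{IP} or \cite{Kunk} enters the proof. The idea of removing terms by a conformal change and invariant theory does come from \cite{JL,Kunk}, and Lemma~\ref{normalize} is a weak, averaged substitute for Kunkel's theorems. Expanding a volume form by Jacobi fields is classical in the Riemannian case, see \cite{LP}, and the volume term in Lemma~\ref{model} is the familiar one from \cite{Gray}. Rescaling by parabolic dilations is also standard; for qc manifolds see \cite{IP,Laa}.

\begin{conv}\hfill
\begin{enumerate}[a)]
\item The letters $X,Y,U$ denote horizontal vectors and $\xi,\xi'$ vertical ones. The horizontal and vertical parts of a vector $w$ are $w_H$ and $w_V$. The indices $i,j$ run over $1,2,3$.
\item The symbols $\nabla_H$, $\nabla_V$, $\nabla^2_H$ denote covariant derivatives in which all directions of differentiation lie in the indicated bundle. The operator $\dv$ is the horizontal divergence.
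\item A tensor is said to be \emph{linear in} other tensors if it is their image under a fixed $K$-equivariant linear map.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}\label{s:qc}

This section states the results of \cite{Biq,D,IMV,IMV2,IV} on which the proof depends.

\subsection{The Biquard connection}
A qc manifold carries a distribution $H$ of rank $4n$ and codimension three, with a metric $g=\langle\cdot,\cdot\rangle$. Locally $H$ is the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$, and
\[
d\eta_i(X,Y)=2\omega_i(X,Y),\qquad \omega_i(X,Y)=\langle I_iX,Y\rangle,\qquad I_i^2=I_1I_2I_3=-\mathrm{id}_H .
\]
The Reeb fields $\xi_i$ are defined by $\eta_i(\xi_j)=\delta_{ij}$ and $(\xi_i\lrcorner d\eta_j+\xi_j\lrcorner d\eta_i)|_H=0$. They exist when $n>1$ \cite{Biq}. When $n=1$ their existence is Duchemin's condition \cite{D}, which is part of the definition here, as it is in \cite{IP}. They span the vertical bundle $V$.

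The Biquard connection $\nabla$ preserves $H$, $V$, $g$, the span of the $I_i$, and the identification $\xi_i\mapsto I_i$ of $V$ with this span. Its structure group is therefore $K=Sp(n)Sp(1)$, where $Sp(n)$ acts trivially on $V$ and $Sp(1)$ acts on $V$ through $SO(3)$. In particular, $K$-equivariant linear maps between tensor spaces are parallel, and so is the volume form $Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^{2n}$.

\subsection{Torsion and curvature}
The torsion $T$ of $\nabla$ satisfies $T(\xi,X)\in H$ and
\[
T(X,Y)=T_0(X,Y):=2\sum_i\omega_i(X,Y)\,\xi_i .
\]
We set $T_0=0$ when one of the arguments is vertical. The tensor $T_0$ is $K$-invariant, hence parallel. The endomorphisms $T(\xi,\cdot)$ of $H$ are encoded by two trace-free symmetric tensors $\tau$ and $\mu$, called $T^0$ and $U$ in \cite{IMV,IV}. The three summands of
\[
L=\tfrac12\tau+\mu+\frac{S}{32n(n+2)}\,g
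\]
are the $K$-irreducible components of the symmetric tensor $L$ (with $\mu=0$ if $n=1$). So $\tau$, $\mu$ and $S$ are linear in $L$.

The curvature $R=[\nabla,\nabla]-\nabla_{[\,,\,]}$ takes values in $sp(n)\oplus sp(1)$, so its action on $H$ determines its action on $V$. We write $R|_H$ for its purely horizontal part. Parts a)--c) below record the form of the identities in \cite[Propositions~2.2, 2.3, Theorems~2.4, 3.1]{IV}, whose coefficients we shall not need. Part d) is \cite[Proposition~2.5]{IV}, a consequence of \cite[Theorem~4.8]{IMV}.

\begin{thrm}[\cite{IMV,IV}]\label{structure}
On a qc manifold of dimension $4n+3\ge7$ the following hold.
\begin{enumerate}[a)]
\item The tensors $T(\xi,X)$ and $T(\xi,\xi')_V$ are linear in $L$. So are the contractions of two arguments of $R|_H$ with $g$ or with the $\omega_i$.
\item The tensors $T(\xi,\xi')_H$ and $R(\xi,X)$ are linear in $\nabla_HL$.
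\item The tensor $R(\xi,\xi')$ is the sum of a term linear in $(\nabla^2_HL,\nabla_VL)$ and a term quadratic in $L$.
\item $(n-1)\dv\tau+2(n+2)\dv\mu=\frac{(n-1)(2n+1)}{8n(n+2)}\,dS|_H$.
\end{enumerate}
\end{thrm}

\subsection{Conformal changes and the qc conformal curvature}
Let $\tilde\eta=e^{2u}\eta$. By \cite[Section~5]{IMV}, see also \cite[Section~4]{IV}, the differences $\tilde\nabla_XY-\nabla_XY$ and $e^{2u}\tilde\xi_i-\xi_i$ are linear in $du|_H$, and
\begin{equation}\label{changeL}
\tilde L(Y,Y)=L(Y,Y)-\nabla^2u(Y,Y)+\text{terms quadratic in }du|_H .
\end{equation}
The qc conformal curvature $W=W^{qc}$ is a horizontal tensor of the form \cite[(4.8)]{IV}
\begin{equation}\label{defW}
W=R|_H+\text{a term linear in }L .
\end{equation}
As a tensor of type $(1,3)$ it is unchanged by conformal changes. It vanishes identically if and only if $M$ is locally qc conformal to the sphere \cite[Theorem~1.1, Corollary~1.3]{IV}.

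\subsection{The flat model}
The quaternionic Heisenberg group $\QH=\mathbb H^n\times\mathbb R^3$, with coordinates $(x,t)$, has the flat qc structure $\Theta_i=\frac12dt_i+\langle I_ix,dx\rangle$. Its volume form $Vol_\Theta$ is a constant multiple of $dx\,dt$. We use the dilations $\delta_\veps(x,t)=(\veps x,\veps^2t)$ and the gauge $\rho=(|x|^4+|t|^2)^{1/4}$. The function $(1+\rho)^{-p}$ is integrable when $p>Q$. According to \cite[Theorem~1.1]{IMV2},
\begin{equation}\label{bubble}
\Upsilon_\Theta(F)=\Lambda\qquad\text{for}\qquad F=h^{-(n+1)},\quad h=(1+|x|^2)^2+|t|^2 .
\end{equation}

\section{Geodesic coordinates and normalization on average}\label{s:coord}

Fix $q\in M$. We identify $\QH$ with $T_qM$ by
\[
v=x+\tfrac12\sum_it_i\xi_i,\qquad x\in H_q\cong\mathbb H^n ,
\]
and use the ordinary exponential map of $\nabla$ to regard $(x,t)$ as coordinates near $q$. The group $K$ acts on $T_qM$. It commutes with $\delta_\veps$ and preserves $F$ and $Vol_\Theta$. The \emph{average} of a tensor $\Phi$ at $q$, or of a tensor-valued function $\Phi$ on $T_qM$, is $\overline\Phi=\int_Kk\cdot\Phi\,dk$. Equivariant linear maps commute with averaging.

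\subsection{Choice of the conformal factor}

\begin{lemma}\label{Wsym}
There is a conformal change after which $L(q)=0$. At every point of $M$ the tensor $W$ has the symmetries of a Riemannian curvature tensor, $W(X,Y)\in sp(n)$, and all contractions of two arguments of $W$ with $g$ or $\omega_i$ vanish.
\end{lemma}

\begin{proof}
Take $u$ with $u(q)=0$, $du(q)=0$ and $\nabla^2u=L$ on $H_q$. By \eqref{changeL} the new structure has $L(q)=0$, and then $W=R|_H$ at $q$. Its contractions vanish by Theorem~\ref{structure}~a). In particular $W(X,Y)$ is orthogonal to the $I_i$, so it lies in $sp(n)$. By the first Bianchi identity, the cyclic sum of $R(X,Y)U$ equals that of $(\nabla_XT)(Y,U)+T(T(X,Y),U)$. This is zero at $q$, because $T_0$ is parallel and $T(\xi,U)=0$ there. Since $R|_H$ is skew in each pair of arguments, $W(q)$ has all the Riemannian symmetries. Finally, $q$ is arbitrary and $W$ is conformally invariant.
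\end{proof}

We extend $W$ by zero on vertical arguments. This agrees with the action of $sp(n)$ on $V$. Hence $R(X,Y)-W(X,Y)$ is linear in $L$ as an endomorphism of all of $TM$.

\begin{lemma}\label{normalize}
There is a conformal change after which $L(q)=0$ and the tensors
\begin{equation}\label{list}
W,\qquad \nabla_HW,\quad \nabla_HL,\qquad \nabla_VW,\quad \nabla_VL,\quad \nabla_H^2W,\quad \nabla_H^2L
\end{equation}
have zero average at $q$.
\end{lemma}

\begin{proof}
Start from any $\eta$ with $L(q)=0$. We use the first fundamental theorem for the symplectic group \cite[Chapter~VI]{Weyl}: every $Sp(n)$-invariant multilinear form on $H_q$ is a linear combination of products of $g,\omega_1,\omega_2,\omega_3$. Averaging is the orthogonal projection onto the invariants. So the $Sp(n)$-average of a horizontal tensor is determined by its complete contractions with these four forms.

\emph{A) The first six tensors.} The tensors $\nabla_HW$ and $\nabla_HL$ have odd rank and admit no complete contraction. Each complete contraction of $W$, $\nabla_\xi W$ or $\nabla^2_HW$ pairs two of the four arguments of $W$, and vanishes by Lemma~\ref{Wsym}. The only contraction of the symmetric tensor $\nabla_\xi L$ is its trace. This is a linear form in $\xi$, and its $Sp(1)$-average is zero. Thus the first six averages vanish automatically.

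\emph{B) The last tensor.} Since $L(q)=0$, the Ricci identity gives $\nabla^2_{X,Y}L-\nabla^2_{Y,X}L=-\nabla_{T_0(X,Y)}L$ at $q$, which has zero average by A). Hence $\overline{\nabla^2_HL}$ is symmetric in each pair of arguments. It is determined by the $K$-invariant polynomial $P(X,Y)=\overline{\nabla^2_HL}(X,X,Y,Y)$. As $Sp(1)$ rotates the $\omega_i$, this polynomial has the form
\[
P=\alpha\,|X|^2|Y|^2+\beta\,\langle X,Y\rangle^2+\gamma\sum_i\omega_i(X,Y)^2 .
\]

Make a second conformal change, with $u=a|x|^4+b|t|^2$ near $q$. To find its effect on $P$, extend $Y$ by parallel transport along the geodesic $s\mapsto\exp(sX)$. The function $t_i$ is linear on geodesics through $q$. Therefore its Hessian at $q$ is skew, and
\[
\nabla^2t_i(X,Y)=-\tfrac12\,dt_i\big(T_0(X,Y)\big)=-2\omega_i(X,Y).
\]
Along our geodesic we thus have $t=0$ and $dt_i(Y)=-2s\,\omega_i(X,Y)+O(s^2)$. It follows that $du=O(s^3)$ and
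\[
\nabla^2u(Y,Y)=s^2\Big[4a\big(|X|^2|Y|^2+2\langle X,Y\rangle^2\big)+8b\sum_i\omega_i(X,Y)^2\Big]+O(s^3).
\]
In particular $u$, $du$ and $\tilde L$ vanish at $q$. The difference $\tilde\nabla_XY-\nabla_XY$ is linear in $du|_H$, so $\tilde\nabla^2_H\tilde L=\nabla^2_H\tilde L$ at $q$. Differentiating \eqref{changeL} twice in $s$, we obtain
\[
\tilde P=P-8a\big(|X|^2|Y|^2+2\langle X,Y\rangle^2\big)-16b\sum_i\omega_i(X,Y)^2 .
\]

If $n=1$, then $|X|^2|Y|^2=\langle X,Y\rangle^2+\sum_i\omega_i(X,Y)^2$, and $a,b$ can be chosen to make $\tilde P=0$.

If $n>1$, take $a=\beta/16$, $b=\gamma/16$ and drop the tildes. Then $\overline{\nabla_H^2L}=\alpha' g\otimes g$ for some $\alpha'$. Taking trace-free parts in the last two arguments gives $\overline{\nabla^2_H\tau}=\overline{\nabla^2_H\mu}=0$, so $\dv\dv\tau=\dv\dv\mu=0$ at $q$. The divergence of Theorem~\ref{structure}~d) now shows that $\tr\nabla_H^2S=0$ at $q$. This number is a non-zero multiple of $\alpha'$, so $\alpha'=0$.

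Part A) applies to the new structure as well, and the lemma follows.
\end{proof}

From now on $\eta$ is as in Lemma~\ref{normalize}, and $(x,t)$ are the geodesic coordinates of this $\eta$.

\subsection{The Jacobi equation and its rescaling}
For a tensor field $\Phi$, let $\Phi_v$ be its value at $\exp v$, carried back to $q$ by parallel transport along $s\mapsto\exp(sv)$. Let $\theta_v\in\mathrm{End}(T_qM)$ be the differential of $\exp$ at $v$ followed by the same transport. If $\{e_\alpha\}$ is an orthonormal basis of $H_q$, then in our coordinates
\begin{equation}\label{frame}
Vol_\eta=\det\theta_v\;Vol_\Theta,\qquad |\nabla f|^2=\sum_\alpha df(\theta_v^{-1}e_\alpha)^2 .
\end{equation}
Moreover $\theta_vw=J(1)$, where $J(s),N(s)\in T_qM$ solve
\begin{equation}\label{jacobi}
J'=N+T_{sv}(v,J),\qquad N'=R_{sv}(v,J)v,\qquad J(0)=0,\quad N(0)=w .
\end{equation}
This is the Jacobi equation of a connection with torsion \cite[Chapter~VIII]{KN}. To derive it, take $\Gamma(s,\sigma)=\exp(s(v+\sigma w))$ and put $J=\partial_\sigma\Gamma$, $N=\nabla_\sigma\partial_s\Gamma$ at $\sigma=0$. Since $\nabla_s\partial_s\Gamma=0$, the two equations are the definitions of $T$ and $R$.

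The system \eqref{jacobi} defines a map $\theta$ for any triple $Z=(T,R,S)$ of tensor-valued functions on $T_qM$, whether or not the triple comes from a qc manifold. For $Z_0=(T_0,0,0)$ it gives $\theta_vw=w+\frac12T_0(x,w)$. This is the coframe $(dx,\Theta)$ of $\QH$, and it has determinant one. Replacing $v,w$ in \eqref{jacobi} by $\delta_\veps v,\delta_\veps w$, we see that
\[
\theta^\veps_v:=\delta_\veps^{-1}\,\theta_{\delta_\veps v}\,\delta_\veps
\]
is the map belonging to the rescaled triple $Z^\veps=(T^\veps,R^\veps,S^\veps)$, where
\[
T^\veps_v=\delta_\veps^{-1}T_{\delta_\veps v}(\delta_\veps\,\cdot,\delta_\veps\,\cdot),\qquad
R^\veps_v=R_{\delta_\veps v}(\delta_\veps\,\cdot,\delta_\veps\,\cdot),\qquad S^\veps_v=\veps^2S_{\delta_\veps v}.
\]

\begin{prop}\label{data}
The triple $Z^\veps$, and hence $\theta^\veps$, is smooth in $(\veps,v)$ up to $\veps=0$. Locally uniformly in $v$,
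\[
Z^\veps=Z_0+\veps^2Z_2+\veps^3Z_3+\veps^4Z_4+O(\veps^5),\qquad Z_2=(0,W(q),0).
\]
The $Z_k$ are polynomial in $v$, and $\overline{Z_2}=\overline{Z_3}=\overline{Z_4}=0$.
\end{prop}

\begin{proof}
The rescaling leaves the parallel tensor $T_0$ unchanged. The remaining components are evaluated at $\delta_\veps v$ and multiplied by the following powers:
\[
\veps^2:\ \ T(\xi,X),\ T(\xi,\xi')_V,\ R(X,Y),\ S;\qquad\quad \veps^3:\ \ T(\xi,\xi')_H,\ R(\xi,X);\qquad\quad \veps^4:\ \ R(\xi,\xi').
\]
This proves smoothness. For any tensor field $\Phi$, Taylor's formula along geodesics reads
\[
\Phi_{\delta_\veps v}=\Phi+\veps\,\nabla_x\Phi+\veps^2\big(\nabla_{v_V}\Phi+\tfrac12\nabla^2_{x,x}\Phi\big)+O(\veps^3),
\]
with the right-hand side taken at $q$. Apply it to the components above, and use Theorem~\ref{structure}~a)--c), \eqref{defW} and $L(q)=0$. We find that $Z_2$ is as stated, that $Z_3$ is linear in $(\nabla_HW,\nabla_HL)$ at $q$, and that $Z_4$ is linear in the last four tensors of \eqref{list} at $q$. The averages vanish by Lemma~\ref{normalize}.
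\end{proof}

\section{The asymptotic expansion of the functional}\label{s:exp}

Choose $r>0$ such that $\exp$ is a diffeomorphism on a neighborhood of $\{\rho\le2r\}$. Let $\psi\ge0$ be smooth, supported in $\{\rho<2r\}$ and equal to $1$ on $\{\rho\le r\}$. Our test functions are
\[
f^\veps=\psi\cdot(F\circ\delta_{1/\veps}).
\]
To a triple $Z=(T,R,S)$, with its map $\theta$, we attach two functions of $v$:
\[
\cE(Z)=\Big(4\tfrac{n+2}{n+1}\sum_\alpha dF(\theta_v^{-1}e_\alpha)^2+S_vF^2\Big)\det\theta_v,\qquad \cV(Z)=F^{2^*}\det\theta_v .
\]
Let $\cE_k$ and $\cV_k$ be the coefficients of $\veps^k$ in $\cE(Z_0+\veps^2Z_2)$ and $\cV(Z_0+\veps^2Z_2)$. They involve $M$ only through $W(q)$. Unmarked integrals are taken over $\QH$ with respect to $Vol_\Theta$.

\begin{prop}\label{reduction}
The functions $\cE_k$ and $\cV_k$, $k\le4$, are integrable, and
\[
\Upsilon_\eta(f^\veps)=\frac{\int\cE_0+\veps^4\int\cE_4+O(\veps^5)}{\big(\int\cV_0+\veps^4\int\cV_4+O(\veps^5)\big)^{2/2^*}} .
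\]
\end{prop}

\begin{proof}
Insert \eqref{frame} in $\Upsilon_\eta(f^\veps)$ and substitute $v\mapsto\delta_\veps v$. A factor $\veps^{Q-2}$ cancels between numerator and denominator. The two integrands become $\cE(Z^\veps)$ and $\cV(Z^\veps)$, except that $F$ is replaced by $(\psi\circ\delta_\veps)F$.

\emph{A) The integrals can be expanded term by term.} Write $v=\delta_\rho v_0$ with $\rho(v_0)=1$. Then
\[
\theta^\veps_v=\delta_\rho\,\theta^{\rho\veps}_{v_0}\,\delta_\rho^{-1},\qquad S^\veps_v=\rho^{-2}S^{\rho\veps}_{v_0}.
\]
The map $\theta^\sigma_{v_0}$ is invertible and depends smoothly on $(\sigma,v_0)$ in the compact set $[0,2r]\times\{\rho=1\}$. Hence, for $\veps\rho\le2r$, the $k$-th derivatives in $\veps$ of
\[
\det\theta^\veps_v,\qquad \big((\theta_v^\veps)^{-1}e_\alpha\big)_H,\qquad \big((\theta_v^\veps)^{-1}e_\alpha\big)_V,\qquad S^\veps_v
\]
are $O(\rho^k)$, $O(\rho^k)$, $O(\rho^{k+1})$ and $O(\rho^{k-2})$, respectively. We also have
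\begin{equation}\label{decay}
F=O(\rho^{2-Q}),\qquad \partial_xF=O(\rho^{1-Q}),\qquad \partial_tF=O(\rho^{-Q}).
\end{equation}
On $\{\rho\le1\}$ all these quantities are bounded for small $\veps$. Therefore
\begin{equation}\label{bound}
|\partial_\veps^k\cE(Z^\veps)|+|\partial_\veps^k\cV(Z^\veps)|\le C_k(1+\rho)^{k+2-2Q}\qquad\text{for }\veps\rho\le2r .
\end{equation}
Where $\veps\rho\le r$ the cut-off equals $1$. There the integrands differ from the fourth Taylor polynomials of $\cE(Z^\veps)$ and $\cV(Z^\veps)$ at $\veps=0$ by at most
\begin{equation}\label{remainder}
C\veps^5(1+\rho)^{7-2Q}.
\end{equation}
Where $\veps\rho\ge r$, each term of these polynomials is itself bounded by \eqref{remainder}, by \eqref{bound} at $\veps=0$. So are the integrands, which are $O(\rho^{2-2Q})$ because $(\psi\circ\delta_\veps)F$ satisfies \eqref{decay} uniformly in $\veps$. Thus \eqref{remainder} bounds the error on all of $\QH$. Its integral is $O(\veps^5)$, since $Q\ge10>7$.

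The bound \eqref{bound} at $\veps=0$ holds equally for the family $Z_0+\veps^2Z_2$, which is the rescaling of $Z_0+Z_2$. So the Taylor coefficients of order at most four are integrable for both families.

\emph{B) The linear terms integrate to zero.} For fixed $v$, the solution of the linear system \eqref{jacobi} depends smoothly on its coefficients. Let $\ell$ be the differential of $Z\mapsto\cE(Z)$ at $Z_0$. The expansion in Proposition~\ref{data} has no term of order $\veps$, so every non-linear term containing $Z_3$ or $Z_4$ has order at least five. Hence
\[
\cE(Z^\veps)=\cE_0+\veps^2\ell(Z_2)+\veps^3\ell(Z_3)+\veps^4\big(\cE_4+\ell(Z_4)\big)+O(\veps^5).
\]
Since $F$ and $Z_0$ are $K$-invariant, $\ell$ is equivariant. The functions $\ell(Z_k)$ are integrable by A), and $Vol_\Theta$ is $K$-invariant. It follows that
\[
\int\ell(Z_k)=\int\overline{\ell(Z_k)}=\int\ell\big(\overline{Z_k}\big)=0,\qquad k=2,3,4 .
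\]
The same argument applies to $\cV$.
\end{proof}

\section{The sign of the constant}\label{s:sign}

For $x\in H_q$ let $A=A_x$ be the Jacobi operator $Y\mapsto W(Y,x)x$ on $H_q$. By Lemma~\ref{Wsym} it is symmetric and trace-free, and $Ax=0$. Put $|A|^2=\tr A^2$, a homogeneous quartic polynomial in $x$, and $I_t=\sum_it_iI_i$.

\begin{lemma}\label{model}
With $c_n=64(n+1)(n+2)$ we have
\begin{align*}
\cV_0&=h^{-Q/2},&\cV_4&=-\frac{|A|^2}{180}\,h^{-Q/2},\\
\cE_0&=c_n|x|^2h^{-Q/2},&\cE_4&=c_n\Big(\frac{17}{720}\,\frac{|AI_tx|^2}{h}-\frac{|x|^2|A|^2}{180}\Big)h^{-Q/2}.
\end{align*}
\end{lemma}

\begin{proof}
For the triple $Z_0+\veps^2Z_2$ the system \eqref{jacobi} is
\[
J_H''=-\veps^2AJ_H,\qquad J_V'=w_V+T_0(x,J_H),\qquad J(0)=0,\quad J_H'(0)=w_H .
\]
Write $D^2=\veps^2A$. Only even functions of $D$ occur below, and they stand for power series in $\veps^2A$. The solution is $J_H(s)=\frac{\sin sD}{D}w_H$, so
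\[
\theta_vw=\frac{\sin D}{D}\,w_H+w_V+T_0\Big(x,\frac{1-\cos D}{D^2}\,w_H\Big).
\]
This map is block triangular. From $\log\frac{\sin z}{z}=-\frac{z^2}6-\frac{z^4}{180}+O(z^6)$ and $\tr A=0$ we get
\begin{equation}\label{det}
\det\theta_v=\det\frac{\sin D}{D}=1-\frac{\veps^4}{180}|A|^2+O(\veps^6).
\end{equation}
For horizontal $Y$,
\[
\theta_v^{-1}Y=\frac{D}{\sin D}\,Y-\sum_i\langle I_ix,BY\rangle\,\xi_i,\qquad\text{where}\quad B=\frac{\tan(D/2)}{D/2}.
\]
The operators $D/\sin D$ and $B$ are symmetric and fix $x$. Since $dt_i(\xi_j)=2\delta_{ij}$, we obtain
\[
dh(\theta_v^{-1}Y)=4\,\big\langle(1+|x|^2)x-BI_tx,\;Y\big\rangle .
\]
The vectors $x$ and $BI_tx$ are orthogonal, $|I_tx|=|t||x|$, and $B^2=1+\frac16\veps^2A+\frac{17}{720}\veps^4A^2+O(\veps^6)$. Consequently
\begin{equation}\label{grad}
\sum_\alpha dF(\theta_v^{-1}e_\alpha)^2=16(n+1)^2h^{-Q/2-1}\Big(h|x|^2+\frac{\veps^2}{6}\langle AI_tx,I_tx\rangle+\frac{17\veps^4}{720}|AI_tx|^2\Big)+O(\veps^6).
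\end{equation}
The lemma follows from \eqref{det}, \eqref{grad} and $F^{2^*}=h^{-Q/2}$.
\end{proof}

We can now establish \eqref{result}.

\begin{thrm}\label{expansion}
Let $\eta$ be normalized at $q$ as in Lemma~\ref{normalize}, and let $\kappa$ be the mean value of $|A_x|^2$ on the unit sphere of $H_q$. Then
\[
\Upsilon_\eta(f^\veps)=\Lambda(1-c\,\veps^4)+O(\veps^5),\qquad c\ge\frac{23n+7}{1440\,n(2n+3)}\,\kappa .
\]
In particular, $c>0$ if $W(q)\ne0$.
\end{thrm}

\begin{proof}
By Proposition~\ref{reduction} and \eqref{bubble} the expansion holds with
\begin{equation}\label{cformula}
c=-\frac{\int\cE_4}{\int\cE_0}+\frac{2n+2}{2n+3}\cdot\frac{\int\cV_4}{\int\cV_0}.
\end{equation}
Put $m_k=\int|x|^{2k}h^{-Q/2}$ for $0\le k\le3$. By scaling, $\int_{\mathbb R^3}h^{-Q/2}dt$ is a constant multiple of $(1+|x|^2)^{-4n-3}$. So, up to a factor independent of $k$, the number $m_k$ equals
\[
\int_0^\infty\frac{s^{2n+k-1}\,ds}{(1+s)^{4n+3}}=\frac{(2n+k-1)!\,(2n+2-k)!}{(4n+2)!}.
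\]
This gives
\begin{equation}\label{moments}
\frac{m_2}{m_0}=\frac{n}{n+1},\qquad \frac{m_3}{m_1}=\frac{n+1}{n}.
\end{equation}
By Lemma~\ref{model}, $\int\cV_0=m_0$, $\int\cV_4=-\kappa m_2/180$ and $\int\cE_0=c_nm_1$.

It remains to estimate $\int\cE_4$. Since $\partial_{t_j}h^{-Q/2}=-Q\,t_j\,h^{-Q/2-1}$, an integration by parts shows that
\[
\int_{\mathbb R^3}t_it_j\,h^{-Q/2-1}\,dt=\frac{\delta_{ij}}{Q}\int_{\mathbb R^3}h^{-Q/2}\,dt .
\]
The vectors $I_1x,I_2x,I_3x$ are orthogonal and have length $|x|$. Bessel's inequality gives $\sum_i|AI_ix|^2\le|x|^2|A|^2$, and hence
\begin{equation}\label{bessel}
\int|AI_tx|^2h^{-Q/2-1}=\frac1Q\int\sum_i|AI_ix|^2\,h^{-Q/2}\le\frac{\kappa\,m_3}{Q}.
\end{equation}
Thus $\int\cE_4\le-\frac{c_n\kappa}{180}\big(1-\frac{17}{4Q}\big)m_3$. Substituting in \eqref{cformula} and using \eqref{moments}, we arrive at
\[
c\ge\frac{\kappa}{180}\Big[\frac{16n+7}{8(2n+3)}\cdot\frac{n+1}{n}-\frac{2n}{2n+3}\Big]=\frac{23n+7}{1440\,n(2n+3)}\,\kappa .
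\]
Finally, if $\kappa=0$ then all sectional curvatures $\langle W(Y,x)x,Y\rangle$ of $W(q)$ vanish. By Lemma~\ref{Wsym}, $W(q)$ has the Riemannian symmetries, so $W(q)=0$.
\end{proof}

As explained in the Introduction, this completes the proof of Theorem~\ref{main}.

\begin{rmrk}
The exact value of $c$ is not needed, but it can be read off. The first and last integrals in \cite[Corollary~5.5]{IP} say that $\kappa=\frac{3}{16n(2n+1)}\|W(q)\|^2$ and that $\sum_i|AI_ix|^2$ has mean value $2\kappa/(n+1)$ on the unit sphere. Using this in \eqref{bessel} in place of Bessel's inequality gives
\[
c=\frac{12n-3}{2304\,n^2(2n+1)(2n+3)}\,\|W(q)\|^2 .
\]
The arXiv version of \cite{IP} has $22n+3$ in place of $12n-3$. The gradient terms agree, but the mean of the volume term there is $11/6$ times that in \eqref{det}. The difference appears to come from applying \cite[Lemma~5.1~b)]{IP} to coefficients that have not been skew-symmetrized. Both constants are positive, so the conclusion of \cite{IP} is unaffected.
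\end{rmrk}

\end{document}
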